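\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{On the Rito--Roulleau surfaces on the line $K^2=9\chi-18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rito and Roulleau found a tower $(X_n)$ of singular ball quotients whose
resolutions $\tilde X_n$ satisfy $K^2=9\chi-18$ for $n>1$, and showed with Magma
that the first five are simply connected. We obtain the whole tower and its
invariants in one step, by pulling back the Albanese fibration of the
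Cartwright--Steger surface along isogenies. We prove by hand that $\tilde X_n$ is
simply connected for $n\le3$, and that $H_1(\tilde X_n,\ZZ)=0$ for every $n$.
We do not reprove the simple connectedness of $\tilde X_4$ and $\tilde X_5$.
\medskip

\noindent{Keywords:} Cartwright--Steger surface; ball quotients; fundamental groups.
\medskip

\noindent{2020 MSC:} Primary~14J29; Secondary~14F35,~20F05.
\end{abstract}

\section{Introduction}

A minimal surface of general type satisfies $K^2\le9\chi$, and equality forces it
to be a quotient of the unit ball $\BB\subset\CC^2$. Simply connected surfaces
therefore stay below the line $K^2=9\chi$, and one would like to know by how much.
Roulleau and Urz\'ua \cite{RU} proved that their slopes $K^2/\chi$ come
arbitrarily close to $9$, using examples for which $9\chi-K^2$ is unbounded.

While enumerating the fake projective planes, Cartwright and Steger \cite{CS}
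discovered a smooth ball quotient $S_1$ with $K^2=9$, $\chi=1$ and $b_1=2$. Its
lattice and its Albanese fibration are described by Cartwright, Koziarz and Yeung
\cite{CKY}, and its abelian covers were studied by Vidussi \cite{V} and Stover
\cite{St}.

Rito and Roulleau \cite{RR} built a tower of $\ZZ/3$-Galois covers
$X_{n+1}\to X_n$ over $X_1=S_1/\Aut(S_1)$, whose minimal resolutions $\tilde X_n$
have $9\chi-K^2=18$ for $n>1$. Their construction is inductive. It uses the
smoothness of three Albanese fibers, the configuration of the corresponding fibers
of $\tilde X_1$, and the formulas for the invariants of triple covers. They showed
with Magma that $\pi_1(\tilde X_n)=1$ for $n\le5$, and conjectured this for all $n$.

In this paper we prove the following.
\begin{itemize}
\item[$a)$] The tower exists, each $\tilde X_n$ is minimal of general type, and
$K^2_{\tilde X_n}=3^n$, $\chi(\tilde X_n)=3^{n-2}+2$ for $n>1$.
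\item[$b)$] The surfaces $\tilde X_1,\tilde X_2,\tilde X_3$ are simply connected.
\item[$c)$] $H_1(\tilde X_n,\ZZ)=0$ for every $n$.
\end{itemize}
Statement $a)$ is the geometric result of \cite{RR} in full. Its proof, in
Sections~\ref{fib} and~\ref{constr}, is a count of fixed points. It needs none of
the ingredients just listed and can be read on its own. Statements $b)$ and $c)$
come from a few short relations in the lattice. Beyond the published description
of $S_1$ in \cite{CKY}, no machine computation is used.

We fall short of \cite{RR} in one respect. For $n=4,5$ we prove only that
$\pi_1(\tilde X_n)$ is perfect, and its triviality still depends on the
computation in \cite{RR}. On the other hand, $c)$ is the homological form of the
conjecture, for the whole tower.

The use of Armstrong's theorem, of the triangle group $(3,3,3)$, and of normal
closures of elements of order $3$ comes from \cite{RR}. For $c)$ we use the
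standard decomposition of the cohomology of an abelian cover into characters
\cite{Hi}. Stover \cite{St} applied it to $S_1$ in characteristic $0$, with
computer assistance.

\section{Relations in the Cartwright--Steger fundamental group}\label{groups}

We write $\bar g$ for the inverse of a group element $g$. The following facts are
from \cite[Section~1]{CKY}. There is a lattice $\Gamma\subset PU(2,1)$ generated
by $u,v,b$, with
\[
u^3=v^4=b^3=1,\quad (uv)^2=(vu)^2,\quad vb=bv,\quad (buv)^3=(buvu)^2v=1.
\]
The stabilizer of the origin $O\in\BB$ is $K=\langle u,v\rangle$, of order $288$.
Its center is generated by $j=(uv)^2$, which acts as a scalar of order $12$. One
has $S_1=\BB/\Pi$, where $\Pi$ is torsion free of index $864$, has abelianization
$\ZZ^2$, and is generated by
\[
a_1=vu\bar vj^4\,b\,uvj^2,\qquad a_2=v^2u\,b\,u\bar vuv^2j,\qquad j^4a_2j^{-4}.
\]
The element $\sigma:=j^4$ normalizes $\Pi$ and acts nontrivially on $\ZZ^2$, and
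$\Aut(S_1)=\langle\Pi,\sigma\rangle/\Pi$.

The group $\Aut(S_1)$ has three fixed points of type $\frac13(1,1)$
\cite[Main Theorem]{CKY}. By the list of stabilizers in \cite[Section~1.3]{CKY},
only the points of $\Gamma O$ are fixed by an element of $\Gamma$ whose
differential is a scalar of order $3$. The image of $\Gamma O$ in $S_1$ has just
$864/288=3$ points. Hence $\langle\Pi,\sigma\rangle$ contains every
$\Gamma$-conjugate of $\sigma$. We conjugate by $b$ and put
\[
H_1:=\bar b\,\Pi\,b,\qquad
G_1:=\bar b\,\langle\Pi,\sigma\rangle\,b=H_1\rtimes\langle\sigma\rangle .
\]

\subsection{The relations}

Define
\begin{align*}
c&=j^2\bar vuv^2\,b\,u\bar vj^7, & d&=\bar jvu\,b\,uvj^4,\\
p&=j^2u\bar v\,b\,uv^2j^4, & q&=j^5vuv^2\,b\,u\bar vj .
\end{align*}
For $g\in G_1$ and $i\in\ZZ/3$ we put $g_i=\sigma^ig\sigma^{-i}$. Thus any
relation remains true when its indices are shifted.

\begin{proposition}\label{rels}
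The elements $c,d,p,q$ lie in $H_1$, and together with $\sigma$ they generate
$G_1$. They satisfy
\begin{gather}
c_0d_2d_1=1,\label{r1}\\
p_0=q_2c_1=d_0q_0d_0=c_0^2q_0,\label{r2}\\
(\sigma p)^3=(\bar\sigma q)^3=1,\label{r3}\\
(c^2\bar d\sigma c\sigma)^3=
c_0^2\bar d_0c_1\cdot c_2^2\bar d_2c_0\cdot c_1^2\bar d_1c_2=1.\label{r4}
\end{gather}
\end{proposition}

\begin{proof}
In $K$ we compute with
\[
u^2=\bar u=\bar jvuv,\qquad uvu=j\bar v,\qquad uv^2u=j^2\bar vu\bar v .
\]
The last two defining relations of $\Gamma$ give $bjb=\bar jv$ and $bub=ubu$.
Therefore
\begin{equation}\label{rules}
bb=\bar b=j\bar v\,b\,j,\qquad b\,u\,b=u\,b\,u,\qquad
b\,(uj)\,b=\bar u\,b\,uv\bar j .
\end{equation}
In particular $\bar c=j^5v^2u\bar v\,b\,uv^2j^{-2}$ and $\bar d=j^{-4}uv\,b\,uj$.

Each row of the table below multiplies two elements of $KbK$, and $*$ stands for
the value in the preceding row. The second column is the factor between the two
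letters $b$. Since $v$ commutes with $b$, one rule from \eqref{rules} then gives
the value.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{product}&\text{middle factor}&\text{value}\\ \hline
d\cdot\bar\sigma d&\bar v(uj)\bar v&\sigma\bar c\sigma\\
q\cdot\bar\sigma c&\bar v(uj)v&\sigma p\sigma\\ \hline
bj^3\cdot\bar\sigma c&\bar v(uj)v^2&\bar v\bar u\,b\,u\bar vu\bar vj^6\\
{*}\cdot c&\bar vu&\bar j\bar u\,b\,vuj^6\\
{*}\cdot\bar d&v^2(uj)v^2&j^{-4}v^2uv^2\,b\,u\bar vu\\
{*}\cdot\sigma c\bar\sigma&v^2(uj)&\bar\sigma\,bj^3\\ \hline
\bar b\cdot\bar\sigma a_1&v(uj)\bar v&vu\,b\,v^2uv^2\\
{*}\cdot b&v^2uv^2&p\bar\sigma\\
\bar b\cdot a_2&v^2(uj)&v^2u\,b\,\bar vuv^2j\\
{*}\cdot b&\bar v(uj)v^2&\bar\sigma c\sigma\\
b\cdot\sigma\bar d&uv&u\,b\,\bar vj^2\\
{*}\cdot\bar\sigma c&v^2uv^2&j^2\bar vuv^2\,b\,uv^2j^9\\
{*}\cdot c&v&j^3\bar vuv^2\,b\,u\bar vj^8\\
{*}\cdot c\sigma&\bar vuv&\sigma b
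\end{array}
\]
The first block gives \eqref{r1} and $p_0=q_2c_1$. The second shows that
$c^2\bar d\sigma c\sigma$ is conjugate to $\bar\sigma$, which gives \eqref{r4}.
The third says that
\begin{equation}\label{gens}
\bar b\,\bar\sigma a_1\,b=p\bar\sigma,\qquad \bar b\,a_2\,b=\bar\sigma c\sigma,
\qquad \bar b\,\sigma\,b=\sigma\bar d\bar\sigma c^3\sigma .
\end{equation}

By the braid relation, $z=bu^2b$ commutes with $u$, and
$b\,uv^2u\,b=\bar j\,\bar bu\bar b\,\bar j=\bar j\,zu\,\bar j$. The products $dq$,
$p\bar d$, $cq$, $\bar cp$ have middle factors $v^2u^2$, $(uv^2u)v$, $u^2v^2$,
$(uv^2u)\bar v$, so
\begin{align*}
dq&=\bar jvuv^2\,z\,u\bar vj=ju\bar v\,z\,\bar vj=p\bar d,\\
cq&=j^2\bar vuv^2\,z\,v^2u\bar vj=j^4v^2u\bar v\,z\,u\bar vuv^2j^3=\bar cp .
\end{align*}
This completes \eqref{r2}. Moving the left $K$-factor to the right, we see that
$\sigma p$ is conjugate to $\bar v(buv)v$, and $\bar\sigma q$ to $v(buj)\bar v$.
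As $(buv)^{-1}=ubj$ is conjugate to $buj$, we get \eqref{r3}.

By \eqref{gens}, the group $\langle\sigma,c,d,p\rangle$ contains $G_1$. Since
$\sigma\in G_1$, the same equations give $c\in H_1$ and $d,p\in G_1$. In
$G_1/H_1\cong\ZZ/3$, relation \eqref{r1} gives $d=1$. Then \eqref{gens} gives
$\bar b\sigma b=\sigma$ and $p=1$. Finally $q=c^{-2}p\in H_1$.
\end{proof}

Let $\omega=e^{2\pi i/3}$, $\Lambda=\ZZ[\omega]$ and $\theta=\omega-\omega^2$.
Identify $H_1/[H_1,H_1]$ with $\Lambda$ so that $\sigma$ acts by $\omega$. Then
$G_1/[H_1,H_1]=\Lambda\rtimes\ZZ/3$ is the triangle group $(3,3,3)$. Relations
\eqref{r1} and \eqref{r2} give $[c]=[d]$ and $(\omega^2-1)[q]=(2-\omega)[c]$.
These classes generate $\Lambda$ as an ideal, so after multiplying by a unit
\[
[c]=[d]=-\theta,\qquad [p]=2-\theta,\qquad [q]=2+\theta .
\]
Let $x$ be one of $\sigma p$ and $\bar\sigma q$, and set
\[
H_n:=\{g\in H_1:\ [g]\in\theta^{n-1}\Lambda\},\qquad
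G_n:=H_n\rtimes\langle x\rangle .
\]
Since $(1-\omega)\Lambda=\theta\Lambda$, the group $G_{n+1}$ is normal of index
$3$ in $G_n$.

The elements $(\bar\sigma,\bar c,\bar d,q,p)$ satisfy the same relations
\eqref{r1}--\eqref{r4} as $(\sigma,c,d,p,q)$. For \eqref{r4} this uses
$\sigma\bar dc=c\bar d\sigma$, which follows from \eqref{r1}. In the rest of this
section we may therefore assume that $x=\sigma p$.

\subsection{The groups $G_1,G_2,G_3$}

\begin{proposition}\label{three}
The groups $G_1,G_2,G_3$ are generated by elements of order $3$.
\end{proposition}

\begin{proof}
Put $y=\sigma q\in G_2$. The elements $c_i,d_i,x_i,y_i$ generate a subgroup of
$G_2$ which is normalized by $\sigma$ and, with $\sigma$, generates $G_1$. So they
generate $G_2$. Relations \eqref{r2} and \eqref{r3} read
\[
x_i=y_{i+2}c_{i+1}=d_{i+1}y_id_i=c_{i+1}^2y_i,\qquad x_i^3=1,\qquad y_1y_2y_0=1 .
\]
Let $J$ be the quotient of $G_2$ by the normal closure of $x_0$, and put
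$t=\bar c_1=d_0d_2$. The relations for $x_0$, together with $y_1y_2y_0=1$ and
\eqref{r1}, give in $J$
\[
y_2=t,\qquad y_0=t^2,\qquad y_1=t^{-3},\qquad d_1=\bar d_0t^{-2},\qquad
c_0=t^3d_2^{-2}.
\]
Hence $J=\langle d_0,d_2\rangle$, and the relations for $x_2$ become
\[
x_2=d_2^{-2}=d_0^2d_2^2=c_0^2t .
\]
Since $x_2^3=1$, we get $d_0^2=d_2^2=\bar x_2$, so $x_2$ is central. Modulo $x_2$
we have $d_0^2=d_2^2=t^7=1$. Thus $J/\langle x_2\rangle$ is a quotient of the
dihedral group of order $14$, in which the $d_i$ are reflections and the $c_i$ are
rotations. Relation \eqref{r4} kills a reflection, hence the whole dihedral group.

So $J=\langle x_2\rangle$ has order at most $3$. It surjects onto $G_2/G_3$, hence
$G_3$ is generated by conjugates of $x_0$. Finally $G_2=\langle G_3,x_2\rangle$
and $G_1=\langle G_2,\sigma\rangle$.
\end{proof}

\subsection{Abelian quotients of $G_n$}

This subsection is needed only for statement $c)$.

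\begin{lemma}\label{vanish}
Let $\FF$ be a field of characteristic different from $3$, and let
$\xi:\Lambda\to\FF^*$ be a character which is nontrivial on $\theta\Lambda$. Then
$H^1(H_1,\FF_\xi)=0$.
\end{lemma}

\begin{proof}
The elements $e_i=\xi(\omega^i)$ have product $1$ and are not all equal. They are
the roots of $X^3-sX^2+tX-1$, where $s=\sum e_i$ and $t=\sum e_i^{-1}$. We have
$\xi(c_0)=\xi(d_0)=e_2/e_1$ and $\xi(c_0q_0)=e_0^2$.

Let $\phi$ be a cocycle, so that $\phi(gg')=\phi(g)+\xi(g)\phi(g')$. Put
\[
\beta_i=e_{i+1}\phi(c_i),\quad m_i=\frac{\phi(c_iq_i)}{e_i},\quad
f=\frac{\phi(d_i)-\phi(c_i)}{e_{i+2}},\quad h=\sum\beta_i .
\]
The element $f$ does not depend on $i$, because
$d_0\bar c_0=d_0(d_2\bar c_2)\bar d_0$ by \eqref{r1}. Relation \eqref{r1} also
gives $c_0c_2c_1=(d_0\bar c_0)^{-2}$. Applying $\phi$ to this equation, to
\eqref{r2} and to \eqref{r4}, we find
\begin{align}
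\textstyle\sum e_i\beta_i&=-2f,\label{A}\\
m_{i+1}-m_{i+2}&=e_ih-(1+e_i)\beta_i,\label{B}\\
(e_{i+2}-e_{i+1})m_i&=(e_i-e_i^{-1})\beta_i+(1+e_i^{-2})f,\label{C}\\
2h&=(s^2-2t)f.\label{D}
\end{align}
Call $B_i$ and $C_i$ the left sides of \eqref{B} and \eqref{C}. Then
\[
\textstyle\sum B_i=0,\qquad \sum e_iC_i=-\sum e_i^{-1}B_i,\qquad
\sum C_i=\sum e_iB_i .
\]
Substitute the right sides, and use \eqref{A} and $e_i^2-e_i^{-1}=se_i-t$. This
gives
\begin{equation}\label{E}
(1-s)h=2f,\qquad (t-1)h=(t-s)f,\qquad (s^2-t)h=(t^2-4s-1)f .
\end{equation}

We claim that $f=h=0$. Suppose first that the characteristic is $2$. If $h\ne0$,
then \eqref{D} and \eqref{E} give $s=1$, $f=0$, $t=1$, so all the $e_i$ equal $1$,
which is excluded. If $h=0\ne f$, they give $s=0$, $t=0$, and then $f=0$, which is
absurd.

In any other characteristic it suffices to exclude $h\ne0$, and we may scale so
that $h=2$ and $f=1-s$. Then $s\ne1$ by \eqref{D}, and the second equation of
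\eqref{E} reads $(1+s)t=s^2-s+2$. Eliminating $t$ from \eqref{D} and from the
third equation of \eqref{E}, and dividing the latter by $(s-1)^2$, we obtain
\[
P:=s^4-2s^3+3s^2-2s+8=0,\qquad Q:=s^3-3s^2-3s-7=0 .
\]
Hence
\[
R:=P-(s+1)Q=9s^2+8s+15=0,\qquad (9s-35)R-81Q=14(7s+3)=0 .
\]
If the characteristic is not $7$, then $s=-3/7$ and $49R=2^33^4\ne0$. If it is
$7$, then $R=2(s+2)^2$, so $s=-2$, $t=-1$, and all the $e_i$ equal $-3$. Both
cases are impossible, which proves the claim.

Now $\sum\beta_i=\sum e_i\beta_i=0$, so $(\beta_i)$ is a multiple of
$(e_{i+1}-e_{i+2})$. This is the vector attached to the coboundary $1-\xi$, so we
may assume that $\beta_i=0$ for all $i$. Then the $m_i$ are equal by \eqref{B},
and zero by \eqref{C}. Thus $\phi$ vanishes on the $c_i,d_i,q_i$, which generate
$H_1$.
\end{proof}

\begin{proposition}\label{perfect}
Let $n\ge2$ and let $\ell$ be a prime. Every homomorphism $\phi:G_n\to\FF_\ell$
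which kills the elements of order $3$ is zero.
\end{proposition}

\begin{proof}
Suppose $\ell\ne3$, and let $\FF$ be an algebraic closure of $\FF_\ell$. By
Shapiro's lemma, $H^1(H_n,\FF)=\bigoplus_\xi H^1(H_1,\FF_\xi)$, the sum being over
the characters of $\Lambda/\theta^{n-1}\Lambda$. By Lemma~\ref{vanish}, only the
characters of $\Lambda/\theta\Lambda$ contribute. So the restriction
$H^1(H_2,\FF)\to H^1(H_n,\FF)$ is an isomorphism. Taking invariants under $x$
gives $H^1(G_n,\FF)\cong H^1(G_2,\FF)$, which is zero by Proposition~\ref{three}.

Suppose $\ell=3$ and $\phi\ne0$. Let $N=[H_1,H_1]$. The conjugates of $x$ by
$H_{n-1}$ generate $G_n/N$, so $\phi|_N\ne0$. The $H_n$-invariant homomorphisms
$N\to\FF_3$ therefore form a nonzero $\FF_3$-vector space, in which the finite
$3$-group $H_1/H_n$ must fix a nonzero vector. Dividing $H_1$ by the kernel of
this vector, we get a nonabelian central extension of $\Lambda$ by $\ZZ/3$. Two of
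its elements commute exactly when the determinant of their classes in
$\Lambda\cong\ZZ^2$ is divisible by $3$.

In this extension the $c_i$ and $d_i$ commute, as their classes lie in
$\theta\Lambda$. The element $z=d_0d_1d_2$ lies in $\ZZ/3$, and $c_i=d_i\bar z$ by
\eqref{r1}. Relation \eqref{r4} becomes $z^{-7}=1$, so $z=1$ and $c=d$. By
\eqref{r2}, $d$ then commutes with $q$. But the determinant of $-\theta$ and
$2+\theta$ is $\pm4$, a contradiction.
\end{proof}

\section{The fibration on the surface $S_1$}\label{fib}

Being a smooth compact ball quotient, $S_1$ has ample canonical class. It has
$K^2=9$, $\chi=1$ and Euler number $3$. We need the following facts from
\cite[Main Theorem]{CKY}.
\begin{itemize}
\item The Albanese map is a fibration $\alpha:S_1\to E=\CC/\ZZ[\omega]$, where
$\omega=e^{2\pi i/3}$.
\item The group $\Aut(S_1)\cong\ZZ/3$ acts on $E$ with three fixed points. It has
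nine fixed points on $S_1$, three over each of these.
\item The fixed points in one fiber have type $\frac13(1,1)$. Those in the other
two fibers have type $\frac13(1,2)$.
\end{itemize}
Take the image of one of the last two fibers as the origin of $E$, and let
$Q_1,Q_2,Q_3$ be the fixed points in this fiber. Let $\tau$ be the generator of
$\Aut(S_1)$ with $\alpha\circ\tau=\omega\alpha$. Multiplication by
$\theta=\omega-\omega^2$ is an isogeny of $E$ of degree $3$, and $\Ker\theta$ is
the set of fixed points of $\omega$.

\section{Geometric construction of the tower}

\subsection{The construction}\label{constr}

For $n\ge1$ define
\[
S_n:=\{(s,z)\in S_1\times E:\ \alpha(s)=\theta^{n-1}z\},\qquad
\tau(s,z):=(\tau s,\omega z),
\]
and let $\tilde X_n$ be the minimal resolution of $X_n:=S_n/\langle\tau\rangle$.

The projection $S_n\to S_1$ is \'etale of degree $3^{n-1}$, and $S_n$ is connected
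because the fibers of $\alpha$ are. So $S_n$ is a smooth ball quotient with
$K^2=3^{n+1}$, $\chi=3^{n-1}$ and Euler number $3^n$.

The map $S_{n+1}\to S_n$, $(s,z)\mapsto(s,\theta z)$, is the quotient by the
translations by $\Ker\theta$, and these commute with $\tau$. Hence
$S_{n+1}\to X_n$ is Galois with group $(\ZZ/3)^2$, and $X_{n+1}\to X_n$ is a
$\ZZ/3$-Galois cover of normal projective surfaces.

\begin{proposition}\label{invs}
Each $\tilde X_n$ is minimal of general type. For $n>1$ the singularities of $X_n$
are nine points of type $A_2$, and
\[
K_{\tilde X_n}^2=3^n,\qquad \chi(\tilde X_n)=3^{n-2}+2 .
\]
\end{proposition}

\begin{proof}
Let $n>1$. If $(s,z)\in S_n$ is fixed by $\tau$, then $\theta z=0$, and so
$\alpha(s)=0$. The fixed locus is therefore $\{Q_1,Q_2,Q_3\}\times\Ker\theta$.
Since $S_n\to S_1$ is \'etale and equivariant, these nine points have type
$\frac13(1,2)$, and their images are $A_2$ singularities.

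It follows that $K_{S_n}$ and $K_{\tilde X_n}$ are both pullbacks of $K_{X_n}$. So
$K_{\tilde X_n}$ is nef, with square $3^{n+1}/3=3^n$. The Euler number of
$\tilde X_n$ is $(3^n-9)/3+9\cdot3=3^{n-1}+24$, and Noether's formula gives $\chi$.

For $n=1$, the resolution $\pi:\tilde X_1\to X_1$ has three $(-3)$-curves $B_i$,
and $K_{\tilde X_1}\equiv\pi^*K_{X_1}-\frac13\sum B_i$. We get $K^2=2$ and Euler
number $22$, so $\chi=2$ and $p_g>0$. As $K_{X_1}$ is ample, a $(-1)$-curve $C$
would have $C\cdot\sum B_i>3$, hence $C\cdot B_i\ge2$ for some $i$. Contracting
$C$ would turn $B_i$ into an irreducible curve of positive square and negative
canonical degree, contrary to $p_g>0$.
\end{proof}

\begin{corollary}
For $n>1$ one has $K^2_{\tilde X_n}=9\chi(\tilde X_n)-18$, and the slopes
$K^2/\chi$ of these surfaces tend to $9$.
\end{corollary}

\subsection{The fundamental groups}

Armstrong's theorem \cite{Ar} says, in the case we need, that for a discrete group
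$G\subset PU(2,1)$ the group $\pi_1(\BB/G)$ is the quotient of $G$ by the subgroup
generated by the elements having a fixed point in $\BB$. These are the elements of
finite order.

\begin{proposition}\label{pi}
The surfaces $\tilde X_1,\tilde X_2,\tilde X_3$ are simply connected, and
$H_1(\tilde X_n,\ZZ)=0$ for all $n$.
\end{proposition}

\begin{proof}
The three fixed points on $E$ correspond to the three conjugacy classes of
subgroups of order $3$ in $G_1/[H_1,H_1]=\Lambda\rtimes\ZZ/3$. Since
$0,[p],-[q]$ are distinct modulo $\theta$, these classes are represented by
$\sigma$, $\sigma p$ and $\bar\sigma q$. The fixed point of $\sigma$ has type
$\frac13(1,1)$. So one element $x\in\{\sigma p,\bar\sigma q\}$ fixes a point of
$\BB$ over some $Q_i$.

Lift $\BB\to S_1$ to a map $\BB\to S_n$ sending this point to $(Q_i,0)$. This
identifies $S_n$ with $\BB/H_n$, and $x$ induces $\tau^{\pm1}$. Hence
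$X_n=\BB/G_n$. The exceptional fibers of $\tilde X_n\to X_n$ are chains of
rational curves, so $\pi_1(\tilde X_n)=\pi_1(X_n)$ by van Kampen's theorem.

By Armstrong's theorem and Proposition~\ref{three}, this group is trivial for
$n\le3$. By Proposition~\ref{perfect}, it never has a quotient of prime order.
Being finitely generated, it is perfect.
\end{proof}

\section{Conclusion}

It remains to compare our surfaces with those of \cite{RR}. The second projection
gives a fibration $X_n\to E/\langle\omega\rangle=\PP^1$, with three special fibers
over $\Ker\theta$. The isogeny $\theta$ induces a cyclic triple cover
$\PP^1\to\PP^1$, branched at the two nonzero special values, and $X_{n+1}\to X_n$
is its normalized pullback.

This is the cover attached in \cite{RR} to the divisor $F+2F'$, where $F,F'$ are
the corresponding fibers of $\tilde X_n$. The divisor determines the cover because
$H_1(\tilde X_n,\ZZ)=0$. The two choices of $X_2$ in \cite{RR} are our two choices
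of origin on $E$. For $n>1$ the three choices of a pair of special fibers are
permuted by the translations by $\Ker\theta$. So the towers are the same.

We have thus recovered the tower and all its invariants, and the simple
connectedness of its first three terms. For $n\ge4$ we have shown only that
$\pi_1(\tilde X_n)$ has no nontrivial solvable quotient. We have no proof by hand
that it is trivial for $n=4,5$, and we do not decide the conjecture of Rito and
Roulleau for $n\ge6$.

\end{document}
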